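\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dhat}{\widehat{\mathcal D}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[An elementary proof of strong and weak estimates]{An elementary proof of the strong and weak-type estimates for radial weighted Bergman projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B38, 30H20, 42B20.}
\keywords{Weighted Bergman projections, $\Dhat$-weights, weak-type (1,1), balayage, H\"ormander condition.}

\begin{abstract}
Li and Wang proved that, for a radial weighted Bergman projection on the unit disk, the weak-type (1,1) estimate, $L^p$-boundedness for all $1<p<\infty$, and $L^p$-boundedness for one $p\ne2$ are each equivalent to one-sided doubling of the weight. We give a short, self-contained proof of this theorem. It needs neither non-homogeneous Calder\'on--Zygmund theory nor pointwise estimates for the Bergman kernel.
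\end{abstract}

\maketitle

\section{Introduction and main results}

A weighted Bergman projection is a contraction on $L^2$ whatever the weight, but on other Lebesgue spaces its behavior depends on how the weight decays at the boundary. Dostani\'c \cite{Dos04} asked which radial weights on the unit disk give an $L^p$-bounded projection. Pel\'aez and R\"atty\"a \cite{PR21} conjectured the answer. Li and Wang \cite{LW26} proved the conjecture and settled the endpoint $p=1$ as well. Our aim is to derive their theorem from a few classical facts.

Let $\omega\ge0$ be integrable on $[0,1)$, and suppose throughout that
\[
 \widehat\omega(r)=\int_r^1\omega(s)\,\dd s>0,\qquad 0\le r<1.
\]
We call $\omega$ a radial weight and put $\dd\mu(z)=\omega(|z|)\,\dd A(z)$, where $\dd A$ is normalized area measure on the unit disk $\D$. We write $L^p_\omega=L^p(\mu)$, and $L^{1,\infty}_\omega$ for the space with quasinorm $\sup_{\lambda>0}\lambda\,\mu(\{|f|>\lambda\})$. In polar coordinates, $\mu$ is the product of $\dd\nu(r)=2r\omega(r)\,\dd r$ and normalized arc length $m$ on $\T=\partial\D$. The tails and moments of $\nu$ are
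\[
 \widehat\nu(r)=\nu([r,1)),\qquad M(x)=\int_0^1r^x\,\dd\nu(r).
\]
Since $r^x\widehat\nu(r)\le M(x)\le M(0)$ for all $0<r<1$ and $x\ge0$, we have
\begin{equation}\label{eq:subexp}
 \log M(x)=o(x),\qquad x\to\infty.
\end{equation}
The Bergman projection is
\[
 P_\omega f(z)=\int_\D K(z\overline\zeta)f(\zeta)\,\dd\mu(\zeta),
 \qquad K(w)=\sum_{n=0}^\infty\frac{w^n}{M(2n)}.
\]
By \eqref{eq:subexp}, $K$ is analytic in $\D$, so $P_\omega f$ is defined for every $f\in L^1_\omega$. On $L^2_\omega$, the operator $P_\omega$ is the orthogonal projection onto the analytic functions.

For $\omega=1$, the $L^p$-estimates go back to Zaharjuta and Judovic \cite{ZJ64}, and the weak-type estimate is proved in \cite{DHZZ01}. For certain exponentially decaying weights, by contrast, $P_\omega$ is bounded only when $p=2$ \cite{Dos04}. The relevant class is $\Dhat$, which consists of the radial weights such that
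\[
 \sup_{0\le r<1}\frac{\widehat\omega(r)}{\widehat\omega\bigl(\frac{1+r}2\bigr)}<\infty.
\]
Pel\'aez and R\"atty\"a \cite[Theorem 7]{PR21} obtained the $L^p$-estimates for all weights in $\Dhat$. Weak-type estimates for a subclass had been studied by Pel\'aez, R\"atty\"a and Wick \cite{PRW19}. The full result is as follows.

\begin{theorem}[Li and Wang {\cite[Theorem 1.1]{LW26}}]\label{thm:main}
For a radial weight $\omega$, these four conditions are equivalent:
\begin{enumerate}
\item $P_\omega$ is bounded from $L^1_\omega$ to $L^{1,\infty}_\omega$;
\item $P_\omega$ is bounded on $L^p_\omega$ for all $1<p<\infty$;
\item $P_\omega$ is bounded on $L^p_\omega$ for at least one $p\in(1,\infty)\setminus\{2\}$;
\item $\omega\in\Dhat$.
\end{enumerate}
\end{theorem}

As $P_\omega$ is a self-adjoint contraction on $L^2_\omega$, Marcinkiewicz interpolation and duality show that (1) implies (2), which contains (3). So only $(3)\Rightarrow(4)$ and $(4)\Rightarrow(1)$ need proof.

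For $(3)\Rightarrow(4)$ we keep the plan of \cite{LW26}, which deduces doubling of $M$ from Dostani\'c's reverse H\"older inequality, the convexity of $\log M$, and \eqref{eq:subexp}. There the deduction goes through a Peano kernel formula for $(\log M)''$ and a weighted sum of such kernels. We replace it by one application of convexity and a geometric series.

The main simplification concerns $(4)\Rightarrow(1)$. The proof in \cite{LW26} has two substantial inputs. One is the weak-type theorem of Hyt\"onen, Liu, Yang and Yang \cite{HLYY12} on upper-doubling metric measure spaces, used because $\mu$ may fail to be doubling. The other is the sharp pointwise estimate for $K$ and $K'$ of Pennanen, R\"atty\"a, Wang and Wu \cite{PRWW26}. Its proofs in \cite{PRWW26} and \cite{LW26} both use finite differences whose order grows with the doubling constant.

We use neither input. Sweeping $f\,\dd\mu$ onto $\T$ does not change $P_\omega f$, and afterwards the only sets that matter are Carleson boxes, on which $\mu$ is doubling. The ordinary dyadic stopping time then applies. It requires only an integral estimate for the kernel, and this follows from one first difference and Parseval's identity.

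\begin{remark}
R\"atty\"a and Wang \cite{RW26} recently used the M.~Riesz theorem to prove that Dostani\'c's inequality is sufficient for $L^p$-boundedness, even with two radial weights. This gives another proof of $(4)\Rightarrow(2)$ free of pointwise kernel estimates. Their theorem concerns $1<p<\infty$, and for $(3)\Rightarrow(4)$ they refer to \cite{LW26}.
\end{remark}

\begin{remark}
The individual devices below are classical. For balayage, see \cite[Chapter VI]{Gar81}. The stopping time is that of Calder\'on and Zygmund \cite{CZ52}; for its use with Bergman projections, see \cite{DHZZ01,PRW19}. Trading a singular measure for a bounded function of equal mass is familiar from Nazarov, Treil and Volberg \cite{NTV98}. The integral condition on the kernel, and its verification by $L^2$-estimates on dyadic frequency blocks, are modeled on H\"ormander's multiplier theorem \cite{Hor60}.
\end{remark}

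Section~\ref{S:necessity} contains the proof of $(3)\Rightarrow(4)$. Section~\ref{S:weak} derives $(4)\Rightarrow(1)$ from the integral kernel estimate, which is proved in Section~\ref{S:kernel}. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\omega$, and on $p$ where it occurs.

\section{From $L^p_\omega$-estimates to one-sided doubling}\label{S:necessity}

In this section we establish $(3)\Rightarrow(4)$. The link between the two statements is the moment condition
\begin{equation}\label{eq:moment-doubling}
 M(x)\lesssim M(2x),\qquad x\ge0.
\end{equation}
We first derive it from a reverse H\"older inequality, then identify it with the $\Dhat$-condition, and finally obtain the reverse H\"older inequality by testing.

\begin{lemma}\label{lem:iteration}
Let $2<p<\infty$ and $q=p/(p-1)$. If
\begin{equation}\label{eq:reverse-Holder}
 M(pn)^{1/p}M(qn)^{1/q}\lesssim M(2n),\qquad n=0,1,2,\dots,
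\end{equation}
then \eqref{eq:moment-doubling} holds.
\end{lemma}

\begin{proof}
The function $\varphi=\log M$ is finite and nonincreasing on $[-1,\infty)$, and it is convex there by H\"older's inequality. Hence it is Lipschitz on $[0,\infty)$, and \eqref{eq:reverse-Holder} extends, with a larger constant, from integers to all real $x\ge0$. Thus, for some $A\ge0$,
\begin{equation}\label{eq:log-form}
 \frac{\varphi(qx)-\varphi(2x)}{q}\le A+\frac{\varphi(2x)-\varphi(px)}{p},\qquad x\ge0.
\end{equation}
Put $b=2/q>1$ and $D(y)=\varphi(y)-\varphi(by)$. The left side of \eqref{eq:log-form} is $D(qx)/q$. Since $2b=\frac2p\cdot p+(1-\frac2p)\cdot2$, convexity gives
\[
 \varphi(2bx)\le\tfrac2p\,\varphi(px)+\bigl(1-\tfrac2p\bigr)\varphi(2x),
\]
so the right side is at most $A+D(2x)/2$. With $y=qx$, we get
\[
 D(y)\le qA+b^{-1}D(by),\qquad y\ge0.
\]
Iterate this inequality. By \eqref{eq:subexp}, the remainder $b^{-k}D(b^ky)$ tends to $0$ as $k\to\infty$, and therefore $D(y)\le qA\sum_{j\ge0}b^{-j}$. Thus $M(y)\lesssim M(by)$. Applying this $k$ times, where $b^k\ge2$, yields \eqref{eq:moment-doubling}.
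\end{proof}

The ratio $\widehat\nu/\widehat\omega$ lies in $[1,2]$ on $[\frac12,1)$, and both tails lie between positive constants on $[0,\frac12]$. Hence $\omega\in\Dhat$ if and only if
\begin{equation}\label{eq:tail-doubling}
 \widehat\nu(r)\lesssim\widehat\nu\Bigl(\frac{1+r}2\Bigr),\qquad 0\le r<1.
\end{equation}
The next lemma is known \cite[Lemma 2.1]{Pel16}. The second half of the proof follows \cite[Lemma 2.3]{LW26}.

\begin{lemma}\label{lem:moments-tails}
Conditions \eqref{eq:moment-doubling} and \eqref{eq:tail-doubling} are equivalent.
\end{lemma}

\begin{proof}
Assume \eqref{eq:tail-doubling}. Then $\widehat\nu(r)\lesssim\widehat\nu(\sqrt r)$, because $\sqrt r\le(1+r)/2$. For $x>0$, the distribution formula gives
\[
 M(x)=\int_0^1\widehat\nu(u^{1/x})\,\dd u\lesssim\int_0^1\widehat\nu(u^{1/(2x)})\,\dd u=M(2x).
\]

Conversely, let $M(x)\le CM(2x)$ for all $x\ge0$, with $C\ge1$. It is enough to check \eqref{eq:tail-doubling} for $r\ge\frac12$. In this range $s=(1+r)/2$ satisfies $s^3\le r$. Choose $x>0$ with $s^x=1/(2C)$. Integrating separately over $[0,s)$ and $[s,1)$, we find
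\[
 M(2x)\le s^xM(x)+\widehat\nu(s)\le\tfrac12M(2x)+\widehat\nu(s).
\]
Hence $(2C)^{-6}\,\widehat\nu(r)\le r^{2x}\,\widehat\nu(r)\le M(2x)\le2\widehat\nu(s)$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$ in Theorem~\ref{thm:main}]
Self-adjointness allows us to take $p>2$. Let $q=p/(p-1)$. As in \cite{Dos09,LW26}, we obtain \eqref{eq:reverse-Holder} by testing. For $f_n(re^{i\theta})=r^{(q-1)n}e^{in\theta}$, integration in polar coordinates gives
\[
 P_\omega f_n(z)=\frac{M(qn)}{M(2n)}\,z^n,\qquad
 \|f_n\|_{L^p_\omega}^p=M(qn),\qquad \|z^n\|_{L^p_\omega}^p=M(pn).
\]
So the inequality $\|P_\omega f_n\|_{L^p_\omega}\lesssim\|f_n\|_{L^p_\omega}$ is exactly \eqref{eq:reverse-Holder}. Lemmas~\ref{lem:iteration} and~\ref{lem:moments-tails} now show that $\omega\in\Dhat$.
\end{proof}

\section{Weak-type (1,1) estimate via balayage}\label{S:weak}

This section is devoted to $(4)\Rightarrow(1)$, which we state as a proposition.

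\begin{proposition}\label{prop:weak}
Let $\omega\in\Dhat$. For all $f\in L^1_\omega$ and $\lambda>0$,
\[
 \mu(\{|P_\omega f|>\lambda\})\lesssim\lambda^{-1}\|f\|_{L^1_\omega}.
\]
\end{proposition}

The only estimate for the kernel that we need compares a boundary point with a point in its Stolz angle. We postpone the proof to Section~\ref{S:kernel}.

\begin{proposition}\label{prop:kernel}
Let $\omega\in\Dhat$. If $\xi\in\T$ and $\zeta\in\D$ satisfy $|\xi-\zeta|\le5(1-|\zeta|)$, then
\[
 \int_{\{z\in\D:\,|z-\xi|\ge1-|\zeta|\}}\bigl|K(z\overline\xi)-K(z\overline\zeta)\bigr|\,\dd\mu(z)\lesssim1.
\]
\end{proposition}

We shall also use the inequality
\begin{equation}\label{eq:angle}
 |1-re^{i\theta}|\ge|\theta|/\pi,\qquad 0\le r\le1,\ |\theta|\le\pi.
\end{equation}
It holds because the left side is at least $|\sin\theta|$ when $|\theta|\le\pi/2$, and at least $1$ otherwise.

Dyadic arcs are the half-open arcs obtained from $\T$ by repeated bisection, together with $\T$ itself. For such an arc $I$, let $|I|=m(I)$ and
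\[
 S(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\},\qquad\text{so that}\quad \mu(S(I))=|I|\,\widehat\nu(1-|I|).
\]
If $I\ne\T$, let $I'$ be its dyadic parent and $\xi_I$ its midpoint, and put
\[
 a_I=(1-|I|)\xi_I,\qquad E_I=\{z\in\D:\operatorname{dist}(z,I)<|I|\}.
\]

\begin{lemma}\label{lem:boxes}
Let $\omega\in\Dhat$, and let $I\ne\T$ be a dyadic arc. Then $\mu(S(I'))\lesssim\mu(S(I))$ and $\mu(E_I)\le2\mu(S(I))$. Moreover,
\begin{equation}\label{eq:Hormander}
 \int_{\D\setminus E_I}\bigl|K(z\overline\zeta)-K(z\overline{a_I})\bigr|\,\dd\mu(z)\lesssim1,\qquad\zeta\in I\cup S(I).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:tail-doubling} with $r=1-2|I|$. If $z\in E_I$, then $|z|>1-|I|$, and by \eqref{eq:angle} the point $z/|z|$ lies in the arc of measure $2|I|$ centered at $\xi_I$. This gives the second bound.

For \eqref{eq:Hormander}, let $\xi=\zeta/|\zeta|\in I$. Then
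\[
 |\xi-\zeta|=1-|\zeta|\le|I|,\qquad |\xi-a_I|\le(\pi+1)|I|\le5(1-|a_I|),
\]
and $|z-\xi|\ge|I|$ for $z\notin E_I$. Apply Proposition~\ref{prop:kernel} to the pair $(\xi,a_I)$ and, unless $\zeta=\xi$, to the pair $(\xi,\zeta)$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
\emph{Step 1: sweeping to the circle.} Define
\[
 F(\xi)=\int_\D\frac{1-|\zeta|^2}{|\xi-\zeta|^2}\,f(\zeta)\,\dd\mu(\zeta),\qquad\xi\in\T.
\]
By Tonelli's theorem, $F$ exists almost everywhere and $\|F\|_1:=\int_\T|F|\,\dd m\le\|f\|_{L^1_\omega}$. For fixed $z\in\D$, the function $\zeta\mapsto K(z\overline\zeta)$ is harmonic in a neighborhood of $\overline\D$. The Poisson formula and Fubini's theorem therefore give
\begin{equation}\label{eq:sweep}
 P_\omega f(z)=\int_\T K(z\overline\xi)F(\xi)\,\dd m(\xi).
\end{equation}
We may assume that $\|F\|_1\le\lambda\mu(\D)$, since otherwise $\mu(\D)\le\lambda^{-1}\|f\|_{L^1_\omega}$ and we are done.

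\emph{Step 2: the stopping time.} Let $\mathcal I$ be the family of maximal dyadic arcs $I$ such that $\int_I|F|\,\dd m>\lambda\mu(S(I))$. These arcs are disjoint and different from $\T$, so their boxes are disjoint too. By maximality and Lemma~\ref{lem:boxes},
\begin{equation}\label{eq:stopping}
 \lambda\mu(S(I))<\int_I|F|\,\dd m\le\lambda\mu(S(I'))\lesssim\lambda\mu(S(I)),\qquad I\in\mathcal I.
\end{equation}
If $\xi$ belongs to no arc of $\mathcal I$, then every dyadic arc $J\ni\xi$ satisfies
\[
 \frac1{|J|}\int_J|F|\,\dd m\le\lambda\,\widehat\nu(1-|J|),
\]
and the right side tends to $0$ with $|J|$. By Lebesgue's differentiation theorem, $F=0$ almost everywhere outside $\bigcup_{I\in\mathcal I}I$.

Now spread the mass of $F$ on each arc over the corresponding box, by setting
\[
 g=\sum_{I\in\mathcal I}\Bigl(\frac1{\mu(S(I))}\int_IF\,\dd m\Bigr)\mathbf 1_{S(I)}.
\]
For fixed $z$ the kernel is bounded on $\overline\D$, so \eqref{eq:sweep} gives $P_\omega f=P_\omega g+\sum_{I\in\mathcal I}h_I$ at every point of $\D$, where
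\[
 h_I(z)=\int_IK(z\overline\xi)F(\xi)\,\dd m(\xi)-\int_{S(I)}K(z\overline\zeta)g(\zeta)\,\dd\mu(\zeta).
\]

\emph{Step 3: the estimates.} We have $\|g\|_{L^1_\omega}\le\|F\|_1$, and $|g|\lesssim\lambda$ by \eqref{eq:stopping}. Hence
\[
 \|P_\omega g\|_{L^2_\omega}^2\le\|g\|_{L^2_\omega}^2\lesssim\lambda\|F\|_1.
\]
By Lemma~\ref{lem:boxes} and \eqref{eq:stopping}, the set $E=\bigcup_{I\in\mathcal I}E_I$ satisfies $\mu(E)\le2\lambda^{-1}\|F\|_1$. Finally, since $\int_IF\,\dd m=\int_{S(I)}g\,\dd\mu$, we may subtract $K(z\overline{a_I})$ from both kernels in the definition of $h_I$. Then Tonelli's theorem and \eqref{eq:Hormander} give
\[
 \int_{\D\setminus E}|h_I|\,\dd\mu\lesssim\int_I|F|\,\dd m+\int_{S(I)}|g|\,\dd\mu\le2\int_I|F|\,\dd m.
\]
By Chebyshev's inequality,
\[
 \mu(\{|P_\omega f|>\lambda\})
 \le\frac4{\lambda^2}\|P_\omega g\|_{L^2_\omega}^2+\mu(E)+\frac2\lambda\sum_{I\in\mathcal I}\int_{\D\setminus E}|h_I|\,\dd\mu
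 \lesssim\frac{\|F\|_1}{\lambda}\le\frac{\|f\|_{L^1_\omega}}\lambda.\qedhere
\]
\end{proof}

\section{An integral estimate for $\Dhat$-weighted Bergman kernels}\label{S:kernel}

It remains to prove Proposition~\ref{prop:kernel}. We estimate in $L^2$ on each circle and then integrate in the radius. The radial integration cancels the growth of the coefficients $1/M(2n)$, which is why one difference suffices for every doubling constant.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
By Lemma~\ref{lem:moments-tails}, \eqref{eq:moment-doubling} holds. After a rotation, $\xi=1$. Put $a=\overline\zeta$ and $t=1-|a|\in(0,1]$, so that $|1-a|\le5t$. Consider
\[
 G(z)=(1-z)\bigl(K(z)-K(az)\bigr)=\sum_{n=1}^\infty\frac{d_n}{M(2n)}\,z^n.
\]
Comparing coefficients shows that
\[
 d_n=a^{n-1}(1-a)+(1-a^{n-1})\Bigl(1-\frac{M(2n)}{M(2n-2)}\Bigr).
\]
For $0\le r\le1$ we have $nr^{n-1}(1-r)\le1-r^n\le1$. Taking $r=|a|$, we see that the first term of $d_n$ has modulus at most $5\min\{t,1/n\}$. The same inequality and \eqref{eq:moment-doubling} give
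\[
 0\le M(2n-2)-M(2n)=\int_0^1r^{2n-2}(1-r^2)\,\dd\nu(r)\le\frac2nM(n-1)\lesssim\frac{M(2n-2)}n.
\]
Since $|1-a^{n-1}|\le\min\{5nt,2\}$, we conclude that
\[
 |d_n|\lesssim\min\{t,1/n\},\qquad n\ge1.
\]

Split the series for $G$ into the blocks $N\le n<2N$, where $N=1,2,4,\dots$. On such a block, $M(2n)\ge M(4N)\gtrsim M(N)$. By the triangle inequality and Parseval's identity,
\[
 \|G(r\,\cdot)\|_{L^2(m)}\lesssim\sum_N\sqrt N\,\min\{t,1/N\}\,\frac{r^N}{M(N)},\qquad0\le r<1.
\]
The last factor has $\nu$-integral $1$. Summing two geometric series, we obtain
\begin{equation}\label{eq:G}
 \int_0^1\|G(r\,\cdot)\|_{L^2(m)}\,\dd\nu(r)\lesssim\sum_{N\le1/t}t\sqrt N+\sum_{N>1/t}\frac1{\sqrt N}\lesssim\sqrt t.
\end{equation}

On the other hand, \eqref{eq:angle} shows that, for every $0\le r<1$,
\[
 \int_{\{\eta\in\T:\,|1-r\eta|\ge t\}}\frac{\dd m(\eta)}{|1-r\eta|^2}\le\int_0^\infty\frac{\dd u}{\max\{t,u\}^2}=\frac2t.
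\]
The Cauchy--Schwarz inequality on each circle, followed by \eqref{eq:G}, now yields
\[
 \int_{\{z\in\D:\,|1-z|\ge t\}}\frac{|G(z)|}{|1-z|}\,\dd\mu(z)
 \le\sqrt{\frac2t}\int_0^1\|G(r\,\cdot)\|_{L^2(m)}\,\dd\nu(r)\lesssim1.
\]
This is Proposition~\ref{prop:kernel}, and Theorem~\ref{thm:main} follows.
\end{proof}

\end{document}
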